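\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper,height=23.5cm,hmargin={2.5cm,2.5cm}]{geometry}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\kk}{\mathbf k}
\newcommand{\cc}{\mathbf c}
\newcommand{\e}{\mathbf e}
\newcommand{\n}{\mathbf n}
\newcommand{\D}{\mathbf D}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ff}{\mathbf f}
\newcommand{\1}{\mathbf 1}
\newcommand{\bt}{{\boldsymbol\theta}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\bphi}{{\boldsymbol\phi}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\NN}{\mathfrak N}
\newcommand{\Err}{\mathcal E_\eps}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ker}{Ker}
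\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenization of nonstationary periodic Maxwell system]
{Homogenization of nonstationary periodic Maxwell system with variable permittivity and permeability:\\ sharp operator error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In $\R^3$, we consider the nonstationary Maxwell system with permittivity $\eta(\x/\eps)$ and permeability $\mu(\x/\eps)$. Both matrices are real, symmetric, periodic, bounded and uniformly positive definite; no smoothness is required. All the fields are approximated in $L_2$ in terms of the homogenized solution, and the exact order of the error is found for every medium. It is determined by one number $m\in\mathbb N\cup\{\infty\}$, the order of the first nonzero dispersive correction to the two lowest Bloch bands. Unless both coefficients are constant, the $(H^s\to L_2)$-norm of the error at time $\tau$ is $O((1+|\tau|)^\alpha\eps)$ if and only if $s\ge 1+1/m$ and $\alpha\ge 1/m$. No condition is imposed on the crossings of the bands. We have $m=1$ exactly when an explicit gyration coefficient is nonzero on an optic axis of the effective medium. The cases $m=1$, $m=2$, $3\le m<\infty$ and $m=\infty$ all occur.
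\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Operator error estimates}
The subject of this paper is the error of periodic homogenization, measured in operator norms. For matrix elliptic operators $\mathcal A_\eps=b(\D)^*g(\x/\eps)b(\D)$, Birman and Suslina \cite{BSu1} proved that the resolvent differs from that of the effective operator $\mathcal A^0$ by $O(\eps)$ in the $(L_2\to L_2)$-norm. Another approach is surveyed in \cite{ZhP}. In hyperbolic problems the data must be smoother, and the error grows with time. By \cite{BSu2},
\begin{equation}\label{0.1}
\|\cos(\tau\mathcal A_\eps^{1/2})-\cos(\tau(\mathcal A^0)^{1/2})\|_{H^2\to L_2}\le C(1+|\tau|)\eps ;
\end{equation}
the corresponding sine operator was treated by Meshkova \cite{M}.

Dorodnyi and Suslina \cite{DSu1} showed that \eqref{0.1} is sharp if the expansion of some Bloch eigenvalue at the bottom of the spectrum contains a cubic term. When there are no cubic terms, they replaced $H^2$ by $H^{3/2}$ and $1+|\tau|$ by $(1+|\tau|)^{1/2}$, and proved that this is sharp if some quartic term is present. The improvement needs a further hypothesis, which makes the estimates uniform in the direction of the quasimomentum. Its simplest form forbids crossings of the eigenvalues of the spectral germ. Approximations with further correctors are the subject of \cite{DSu3}.

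Our starting point is the paper \cite{DSu2}, where these results were applied to the Maxwell system with oscillating permittivity and \emph{constant} permeability. For the magnetic field it was proved there that
\begin{equation}\label{0.2}
\|\vv_\eps(\cdot,\tau)-\vv_0(\cdot,\tau)\|_{L_2}\le C(1+|\tau|)\eps\,(\|\ff\|_{H^2}+\|\bphi\|_{H^2}),
\end{equation}
where $\ff$ and $\bphi$ are the electric and magnetic initial data. The $H^{3/2}$-version was obtained under additional conditions. The electric field was approximated only for $\bphi=0$, and the bound of order $\eps$ corresponding to \eqref{0.2} was $C|\tau|(1+|\tau|)\eps\|\ff\|_{H^3}$. Some media are covered neither by the sharpness theorem nor by the improved estimate of \cite{DSu2}.

When both coefficients oscillate, operator estimates are available for the stationary system; see \cite{Su} and also \cite{DGJ}. For the nonstationary system, strong $L_2$-approximations without a rate were constructed in \cite{CKT}. We are not aware of an analog of \eqref{0.2} in this case.

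\subsection{Main results}
We let both $\eta$ and $\mu$ be periodic and measurable. Let $U_\eps=(\uu_\eps,\vv_\eps)$ be the electromagnetic field with data $F=(\ff,\bphi)$, let $U_0$ be the homogenized field, and let $Y$ be the matrix of the electrostatic and magnetostatic cell problems. For every medium,
\begin{equation}\label{0.3}
\|U_\eps(\cdot,\tau)-Y(\cdot/\eps)U_0(\cdot,\tau)\|_{L_2}\le C(1+|\tau|)\eps\|F\|_{H^2}.
\end{equation}
The same bound holds for the two displacement vectors.

The main result (Theorem \ref{main}) gives the exact order of the error. Let $\lambda_j(t\bt)$, $j=1,2$, be the two lowest positive Bloch frequencies, $|\bt|=1$, and let $t\omega_j(\bt)$ be their homogenized counterparts. Let $m$ be the largest integer such that $\lambda_j(t\bt)=t\omega_j(\bt)+O(t^{m+1})$ for each $j$ and each $\bt$; we put $m=\infty$ if this holds for all integers. For finite $m$, $|\tau|\ge1$ and small $\eps$, the error operator $\Err(\tau)$ satisfies
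\begin{equation}\label{0.4}
\|\Err(\tau)\|_{H^s\to L_2}\asymp\min\bigl\{1,(|\tau|\eps^m)^{s/(m+1)}\bigr\},\qquad 0\le s\le 1+1/m .
\end{equation}
Moreover, for every nonconstant medium, the bound $C(1+|\tau|)^\alpha\eps$ for this norm holds if and only if $s\ge1+1/m$ and $\alpha\ge1/m$.

Whether $m=1$ is decided by an explicit gyration coefficient on the optic axes of the effective medium (Proposition \ref{gyr}). For constant $\mu$, this gives a necessary and sufficient condition for the $H^{3/2}$-estimate of \cite{DSu2}. We also construct a smooth permittivity for which $3\le m<\infty$ with $\mu=\1$. Thus the $H^{3/2}$-estimate need not be optimal even for constant permeability. We do not know whether every positive integer is a value of $m$. The $H^1$-norm estimates of \cite{DSu2} are not discussed here.

We use the scheme of \cite{BSu1}: scaling, the Floquet--Bloch decomposition and analytic perturbation theory. It is applied directly to the first order Maxwell operator. The lower bounds come from the dephasing of one Bloch branch, as in \cite{DSu1}. The main new step is Proposition \ref{key}, an estimate that remains uniform where the branches $\omega_1$ and $\omega_2$ meet. It rests on the fact that they touch to at most second order, unless they coincide identically.

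\subsection{Plan of the paper}
In \S1, the Maxwell operator is decomposed into fibers. The effective characteristics, including $m$, are defined in \S2. The fiber exponentials are approximated in \S3. The homogenization results and their sharpness are proved in \S4. Examples are given in \S5.

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ for the standard inner product, linear in the first argument, and $\D=-i\nabla$. For periodic functions, $f^\eps(\x)=f(\x/\eps)$, the bar in $\overline f$ denotes the mean value, and $[U,V]=\overline{\langle U,V\rangle}$. A vector $U\in\CC^6$ is regarded as a pair of an electric part $U^{(1)}\in\CC^3$ and a magnetic part $U^{(2)}\in\CC^3$; the operator $\dv$ acts on each part. For a pair $\Theta=(\Theta^{(1)},\Theta^{(2)})$ of scalar functions, we put $\nabla\Theta=(\nabla\Theta^{(1)},\nabla\Theta^{(2)})$ and $\bt\Theta=(\Theta^{(1)}\bt,\Theta^{(2)}\bt)$. The relation $A\asymp B$ means $C^{-1}B\le A\le CB$. By convention, $1/\infty=0$.

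\section{The Maxwell operator}

\subsection{Lattices. The Gelfand transformation}
Fix a lattice $\Gamma\subset\R^3$ with cell $\Omega$. Denote by $\widetilde\Gamma$ the dual lattice, by $\widetilde\Omega$ its central Brillouin zone, and by $2r_0$ the length of the shortest nonzero vector of $\widetilde\Gamma$. Each $V\in L_2(\R^3)$ has a unique representation
\begin{equation}\label{gelf}
V(\x)=(2\pi)^{-3/2}\int_{\widetilde\Omega/\eps}e^{i\langle\x,\bxi\rangle}\widetilde V(\bxi,\x/\eps)\,d\bxi,
\qquad \|V\|^2_{L_2}=\int_{\widetilde\Omega/\eps}\overline{|\widetilde V(\bxi,\cdot)|^2}\,d\bxi,
\end{equation}
with $\Gamma$-periodic $\widetilde V(\bxi,\cdot)$. This is the rescaled Gelfand transformation.

Let $\Pi_\eps$ be the Fourier multiplier by the indicator of $\widetilde\Omega/\eps$. If $V=\Pi_\eps V$, then $\widetilde V(\bxi,\cdot)$ is the constant $\widehat V(\bxi)$, the Fourier transform of $V$. For periodic $f$ and $s\ge0$ we have
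\begin{equation}\label{Pi}
\|f^\eps\Pi_\eps\|_{L_2\to L_2}^2\le\overline{|f|^2},\qquad
\|(I-\Pi_\eps)V\|_{L_2}\le(\eps/r_0)^s\,\||\D|^sV\|_{L_2}.
\end{equation}

\subsection{The operator $\mathcal M_\eps$}
Throughout the paper, $\eta(\x)$ and $\mu(\x)$ are measurable, $\Gamma$-periodic, real symmetric positive $(3\times3)$-matrices with $\eta^{\pm1},\mu^{\pm1}\in L_\infty$. Put
\[
a=\begin{pmatrix}\eta&0\\0&\mu\end{pmatrix},\qquad
B(\bxi)=\begin{pmatrix}0&-r(\bxi)\\ r(\bxi)&0\end{pmatrix},\qquad
J=\begin{pmatrix}\1&0\\0&-\1\end{pmatrix},
\]
where $r(\bxi)\vv=\bxi\times\vv$. The matrix $B(\bxi)$ is real symmetric, and $JB(\bxi)J=-B(\bxi)$. The lattice and the norms $\|a^{\pm1}\|_{L_\infty}$ are called the \emph{problem data}. Put $c_*=\|a\|^{-1}_{L_\infty}$.

The operator $\mathcal M_\eps=(a^\eps)^{-1}B(\D)$, defined on $\{U\in L_2:B(\D)U\in L_2\}$, is selfadjoint in the space $L_2(\R^3;\CC^6)$ with weight $a^\eps$. Its kernel consists of pairs of curl-free fields. Let $\mathcal P_\eps$ be the orthogonal projection onto $(\Ker\mathcal M_\eps)^\perp=\{U:\dv a^\eps U=0\}$.

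\subsection{The operators $M(\kk)$}
Let $\HH$ be the space $L_2(\Omega;\CC^6)$ with the inner product $[aU,V]$. For $\kk\in\R^3$, consider the selfadjoint operator
\[
M(\kk)=a^{-1}B(\D+\kk)=M(0)+a^{-1}B(\kk)
\]
in $\HH$ with periodic boundary conditions. Let $P(\kk)$ be the orthogonal projection onto $(\Ker M(\kk))^\perp$. In the representation \eqref{gelf}, the operators $\mathcal M_\eps$ and $\mathcal P_\eps$ act on $\widetilde V(\bxi,\cdot)$ as $\eps^{-1}M(\eps\bxi)$ and $P(\eps\bxi)$. Note that $JM(\kk)J=-M(\kk)$, and that $\Ker M(0)$ consists of the fields $\cc+\nabla\Theta$ with $\cc\in\CC^6$ and periodic $\Theta\in H^1_{\rm loc}$.

\begin{lemma}\label{gap}
Let $\rho(\kk)$ be the length of the shortest nonzero vector in $\kk+\widetilde\Gamma$. The nonzero spectrum of $M(\kk)$ is discrete and lies in $\{|\lambda|\ge c_*\rho(\kk)\}$.
\end{lemma}

\begin{proof}
Let $U=P(\kk)U$ belong to the domain, and let $U'$ be its component orthogonal to $\Ker M(\kk)$ in the unweighted space. Then $U=P(\kk)U'$. Since $|B(\bxi)\cc|=|\bxi||\cc|$ for $\cc\perp\Ker B(\bxi)$, Fourier series give
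\[
\rho(\kk)\|U'\|_{L_2}\le\|(\D+\kk)U'\|_{L_2}=\|aM(\kk)U\|_{L_2}.
\]
Hence $\|U\|_\HH\le\|U'\|_\HH\le(c_*\rho(\kk))^{-1}\|M(\kk)U\|_\HH$. Also, $U'$ is controlled in $H^1$, so the inverse of $M(\kk)$ on $\Ran P(\kk)$ is compact.
\end{proof}

We have $\rho(0)=2r_0$, and $\rho(\kk)=|\kk|$ for $0\ne\kk\in\operatorname{clos}\widetilde\Omega$.

\section{Effective characteristics}

\subsection{The effective operator}
For $\cc\in\CC^6$, let $\Theta_\cc$ be the periodic $H^1$-solution of the problem
\[
\dv a(\cc+\nabla\Theta_\cc)=0,\qquad\overline{\Theta_\cc}=0.
\]
Define block diagonal matrices by
\[
\Sigma(\x)\cc=\nabla\Theta_\cc(\x),\qquad Y=\1+\Sigma,\qquad a^0=\overline{aY}=\diag(\eta^0,\mu^0).
\]
Here $\eta^0$ and $\mu^0$ are the usual effective matrices; they are real symmetric, and $|(a^0)^{\pm1}|\le\|a^{\pm1}\|_{L_\infty}$. Let $\NN$ be the space $\CC^6$ with the inner product $\langle a^0\cc,\cc'\rangle$. The cell problem gives $[a(\cc+\nabla\Theta),Y\cc']=\langle a^0\cc,\cc'\rangle$. Thus $Y:\NN\to\HH$ is an isometry, and
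\begin{equation}\label{Ystar}
Y^*(\cc+\nabla\Theta)=\cc .
\end{equation}

Let $\mathcal M^0$ and $\mathcal P_0$ be the operators $\mathcal M_\eps$ and $\mathcal P_\eps$ with $a^\eps$ replaced by $a^0$. For $\bt\in\Sph$, the matrix $h^0(\bt)=(a^0)^{-1}B(\bt)$ is selfadjoint in $\NN$. Its eigenvalues are $0,0,\pm\omega_1(\bt),\pm\omega_2(\bt)$, where
\[
c_*\le\omega_1(\bt)\le\omega_2(\bt)\le\|a^{-1}\|_{L_\infty}.
\]
Let $p_+(\bt)$ and $p_-(\bt)=Jp_+(\bt)J$ be its positive and negative spectral projections. Put $p=p_++p_-$ and $\NN_+(\bt)=\Ran p_+(\bt)$. The symbols of $\mathcal M^0$ and $\mathcal P_0$ at $\bxi=|\bxi|\bt$ are $|\bxi|h^0(\bt)$ and $p(\bt)$.

\subsection{Optic directions}
We call $\bt$ an \emph{optic direction} if $\omega_1(\bt)=\omega_2(\bt)$, and denote the set of these directions by $\mathcal O$. The next lemma is the classical description of the Fresnel surface; cf.\ \cite[Chapter XI]{LL}.

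\begin{lemma}\label{fresnel}
One of the following holds.

$1^\circ$. $\mathcal O=\Sph$ \emph{(}isotropic case\emph{)}.

$2^\circ$. $\mathcal O$ consists of two points, and $\omega_2-\omega_1\asymp\operatorname{dist}(\bt,\mathcal O)^2$ \emph{(}uniaxial case\emph{)}.

$3^\circ$. $\mathcal O$ consists of four points, and $\omega_2-\omega_1\asymp\operatorname{dist}(\bt,\mathcal O)$ \emph{(}biaxial case\emph{)}.
\end{lemma}

\begin{proof}
The numbers $\omega_j^2$ are the nonzero eigenvalues of the problem $r(\bt)^t(\eta^0)^{-1}r(\bt)\vv=\omega^2\mu^0\vv$. Choose a real matrix $L$ such that $L^t\mu^0L=\1$ and
\[
\Lambda:=(\det L)^2(L^t\eta^0L)^{-1}=\diag(\ell_1,\ell_2,\ell_3),\qquad\ell_1\le\ell_2\le\ell_3.
\]
Put $\y=L^{-1}\bt$. Since $L^tr(L\y)L=(\det L)\,r(\y)$, the $\omega_j^2$ are the eigenvalues of $r(\y)^t\Lambda r(\y)$ on $\y^\perp$. We have
\[
\Lambda=\ell_2\1+\tfrac12(\n_+\n_-^t+\n_-\n_+^t),\qquad\n_\pm=(\ell_3-\ell_2)^{1/2}\e_3\pm(\ell_2-\ell_1)^{1/2}\e_1 .
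\]
So on $\y^\perp$ our operator equals $\ell_2|\y|^2\1+\frac12(\y_+\y_-^t+\y_-\y_+^t)$, where $\y_\pm=\n_\pm\times\y$. Its eigenvalues are $\ell_2|\y|^2+\frac12(\langle\y_+,\y_-\rangle\pm|\y_+||\y_-|)$. Therefore
\[
\omega_2^2-\omega_1^2=|\n_+\times\y|\,|\n_-\times\y|.
\]
As $|\n_+|=|\n_-|$, the vectors $\n_\pm$ are both zero, or nonzero and parallel, or linearly independent. These are the three cases.
\end{proof}

\subsection{The lowest bands}
Write $\kk=t\bt$, $t=|\kk|$. Let $\delta=c_*r_0$, and let $\mathcal F(\kk)$ be the spectral projection of $M(\kk)$ for $[-\delta,\delta]$.

\begin{proposition}\label{red}
There are $t^0\in(0,r_0)$ and $C$, depending only on the problem data, with the following properties. For $0<t\le t^0$, the operator $M(t\bt)$ has exactly two eigenvalues $\lambda_1(t\bt)\le\lambda_2(t\bt)$ in $(0,\delta]$, counted with multiplicity. There exist an isometry $W(t,\bt)$ of $\NN_+(\bt)$ onto the corresponding spectral subspace and a selfadjoint operator $h(t,\bt)$ in $\NN_+(\bt)$ such that $M(t\bt)W=tWh$. The operators $Wp_+$ and $hp_+$ are real-analytic in $(t,\bt)\in[-t^0,t^0]\times\Sph$, and
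\begin{equation}\label{redest}
\|(W-Y)p_+\|+\|(h-h^0)p_+\|\le Ct,\qquad\|(I-\mathcal F(\kk))\cc\|_\HH\le Ct|\cc|,\quad\cc\in\CC^6 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{gap}, the circle $|\lambda|=\delta$ is at distance at least $\delta$ from the spectrum of $M(0)$. The perturbation $a^{-1}B(\kk)$ is bounded and linear in $\kk$. Riesz integrals over this circle show that $\mathcal F(\kk)$ and $M(\kk)\mathcal F(\kk)$ are bounded analytic functions of small $\kk$. The operator $\mathcal F(0)$ is the projection onto $\Ker M(0)$. This space contains the constants, which gives the second estimate in \eqref{redest}.

Since $M(0)\mathcal F(0)=0$, the selfadjoint operator $K(t,\bt)=t^{-1}M(t\bt)\mathcal F(t\bt)$ is analytic in $(t,\bt)$, including $t=0$. Letting $t\to0$ in the identities $K=\mathcal F(t\bt)K$ and $\mathcal F(0)K=\mathcal F(0)a^{-1}B(\bt)\mathcal F(t\bt)$, we get
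\[
K(0,\bt)=\mathcal F(0)a^{-1}B(\bt)\mathcal F(0).
\]
Fourier series show that $[B(\bt)(\cc+\nabla\Theta),\cc'+\nabla\Theta']=\langle B(\bt)\cc,\cc'\rangle$. By \eqref{Ystar}, it follows that $K(0,\bt)=Yh^0(\bt)Y^*$.

Let $\mathcal F_+(t,\bt)$ be the Riesz projection of $K(t,\bt)$ for the circle with diameter $[c_*/2,\|a^{-1}\|_{L_\infty}+c_*/2]$. For small $t$ it is analytic and has rank two, and $\mathcal F_+(0,\bt)=Yp_+Y^*$. By Lemma \ref{gap}, for $t>0$ the operator $K$ has no spectrum in $(0,c_*)$. So, for small $t>0$, $\mathcal F_+$ is the spectral projection of $M(t\bt)$ for $(0,\delta]$. Put
\[
W=\mathcal F_+Y\bigl(p_+Y^*\mathcal F_+Y|_{\NN_+}\bigr)^{-1/2},\qquad h=W^*KW .
\]
At $t=0$ these are the restrictions of $Y$ and $h^0$ to $\NN_+$. All the contours are controlled by the problem data, so Cauchy's estimates in $t$ give \eqref{redest}.
\end{proof}

\subsection{The order of dispersion}
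Fix $\bt$. By Rellich's theorem \cite[Chapter II, \S6]{K}, the eigenvalues and orthonormal eigenvectors of $h(t,\bt)$ can be chosen analytic near $t=0$. Hence, for small $t>0$,
\begin{equation}\label{series}
\lambda_j(t\bt)=t\omega_j(\bt)+\sum_{n\ge1}\nu_{j,n}(\bt)t^{n+1},\qquad j=1,2.
\end{equation}
No regularity of the coefficients in $\bt$ is asserted.

\begin{definition}
The \emph{order of dispersion} $m$ is the least $n$ such that $\nu_{j,n}(\bt)\ne0$ for some $j$ and some $\bt\in\Sph$. If there is no such $n$, then $m=\infty$.
\end{definition}

\subsection{The gyration coefficient}
The field $S_\cc=(aY-a^0)\cc$ is divergence-free and has zero mean. So there is a unique periodic $A_\cc\in H^1_{\rm loc}$ with
\[
B(\nabla)A_\cc=S_\cc,\qquad\dv A_\cc=0,\qquad\overline{A_\cc}=0.
\]
For $\bt\in\mathcal O$, let $\omega=\omega_1(\bt)$ and choose a real orthonormal basis $\cc_1,\cc_2$ of $\NN_+(\bt)$. Put
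\begin{equation}\label{g}
g(\bt)=\omega[S_{\cc_1},\bt\Theta_{\cc_2}]-\omega[S_{\cc_2},\bt\Theta_{\cc_1}]+\omega^2[S_{\cc_1},A_{\cc_2}].
\end{equation}
This real number is defined up to sign. It measures the optical activity of the medium. If $\mu$ is constant, the last term vanishes, because $S_\cc$ is then purely electric and $A_\cc$ is purely magnetic. In that case the next statement corresponds to \cite[Remark 2.6]{DSu2}.

\begin{proposition}\label{gyr}
If $\bt\notin\mathcal O$, then $\nu_{1,1}(\bt)=\nu_{2,1}(\bt)=0$. If $\bt\in\mathcal O$, then $\nu_{2,1}(\bt)=-\nu_{1,1}(\bt)=|g(\bt)|$. Thus $m\ge2$ if and only if $g=0$ on $\mathcal O$.
\end{proposition}

\begin{proof}
Take an analytic eigenvalue $t\omega+\nu t^2+\dots$ of $M(t\bt)$, $\omega>0$, with eigenvector $Y\cc+t\varphi_1+t^2\varphi_2+\dots$. Here $\cc\in\mathfrak E:=\Ker(h^0(\bt)-\omega)$, and the vectors $\cc$ of the branches with this $\omega$ form a basis of $\mathfrak E$. With $Q=B(\bt)-\omega a$, the eigenvalue equation gives
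\[
B(\D)\varphi_1=-QY\cc,\qquad B(\D)\varphi_2+Q\varphi_1=\nu aY\cc .
\]
For $\cc'\in\mathfrak E$, put $Z_{\cc'}=\bt\Theta_{\cc'}+\omega A_{\cc'}$. Since $B(\nabla)(\bt\Theta)=-B(\bt)\nabla\Theta$, we have
\[
B(\D)(iZ_{\cc'})=B(\nabla)Z_{\cc'}=-B(\bt)\nabla\Theta_{\cc'}+\omega S_{\cc'}=-QY\cc'.
\]
Pairing the equation for $\varphi_2$ with $Y\cc'\in\Ker B(\D)$, we obtain
\[
\nu\langle a^0\cc,\cc'\rangle=[\varphi_1,QY\cc']=-[B(\D)\varphi_1,iZ_{\cc'}]=i[B(\nabla)Z_\cc,Z_{\cc'}],\qquad\cc'\in\mathfrak E.
\]
The space $\mathfrak E$ has a real basis, and on real vectors the form $[B(\nabla)Z_\cc,Z_{\cc'}]$ is real and skew-symmetric. So $\nu=0$ if $\dim\mathfrak E=1$. If $\dim\mathfrak E=2$, the two values of $\nu$ are $\pm[B(\nabla)Z_{\cc_1},Z_{\cc_2}]$. Integration by parts turns this expression into \eqref{g}.
\end{proof}

Outside the isotropic case, the criterion has to be checked on one or two axes only. It is satisfied whenever $a(-\x)=a(\x)$, since then $S_\cc$ is even, while $\Theta_\cc$ and $A_\cc$ are odd.

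\section{Approximation for the exponential of $M(\kk)$}

\subsection{A uniform estimate near the optic directions}
For $T\in\R$, put
\[
R(t,\bt;T)=e^{-iTh(t,\bt)}-e^{-iTh(0,\bt)}.
\]
Duhamel's formula and \eqref{redest} give
\begin{equation}\label{duh}
\|R(t,\bt;T)\|\le\min\{2,\,C|T|t\}.
\end{equation}
The definition of $m$ involves only eigenvalues, and only one direction at a time. Nevertheless, it controls $R$ uniformly.

\begin{proposition}\label{key}
Let $n$ be an integer with $2\le n\le m$. Then, for $0\le t\le t^0$, $\bt\in\Sph$ and $T\in\R$,
\begin{equation}\label{keyest}
\|R(t,\bt;T)\|\le C\bigl(t+|T|t^n+(|T|t^n)^{1/2}\bigr).
\end{equation}
If $m=\infty$, then $\|R(t,\bt;T)\|\le Ct$. The constants do not depend on $t,\bt,T$.
\end{proposition}

\begin{proof}
Since $\|R\|\le2$ and the sphere is compact, it suffices to consider small $t$ and $\bt$ close to a given $\bt_0$. Choose analytic coordinates $z\in\R^2$ centered at $\bt_0$, and an analytic orthonormal basis of $\NN_+(\bt)$. Write
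\[
h=\alpha(t,z)\1+w(t,z),
\]
where $w$ is a traceless Hermitian $(2\times2)$-matrix. Such matrices form a Euclidean space with the product $w\cdot w'=\frac12\tr ww'$, and $w^2=|w|^2\1$. The eigenvalues of $h$ are $\alpha\pm|w|$. Put
\[
w_0=w(0,z),\qquad d=|w_0|=\tfrac12(\omega_2-\omega_1),\qquad b=w-w_0,\qquad\Delta=|w|^2-d^2 .
\]
For each fixed $z$, the quantities $\alpha-\alpha(0,z)$ and $|w|-d$ are $O(t^n)$, because $n\le m$. Hence the analytic functions $\alpha-\alpha(0,z)$ and $\Delta$ are divisible by $t^n$. Also, $b$ is divisible by $t$. So, uniformly near the origin,
\begin{equation}\label{unif}
\alpha-\alpha(0,z)=O(t^n),\qquad\partial_z^\kappa\Delta=O(t^n),\qquad\partial_z^\kappa b=O(t),\qquad|\kappa|\le2 .
\end{equation}
We claim that
\begin{equation}\label{claim}
|\Delta|\le Ct^n(t^n+d),\qquad|b|\le C(t^n+t^{n/2}d^{1/2}+td).
\end{equation}
By Lemma \ref{fresnel}, there are four cases.

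(a) $d(0)>0$. Then $d$ is bounded away from zero near $z=0$, and \eqref{claim} follows from \eqref{unif}.

(b) $d\equiv0$. Then $w=b$ is $O(t^n)$ for each $z$, hence divisible by $t^n$, and $\Delta=|b|^2$.

In the two remaining cases $d(0)=0$. Then $w(t,0)=b(t,0)=O(t^n)$ and $\Delta(t,0)=O(t^{2n})$.

(c) $d\asymp|z|$. The mean value theorem and \eqref{unif} give $|b|\le C(t^n+t|z|)$ and $|\Delta|\le C(t^{2n}+t^n|z|)$.

(d) $d\asymp|z|^2$. Now $w_0$ vanishes to second order at $z=0$, and $d^2$ to fourth order. Therefore, for $j=1,2$,
\[
\partial_j^2\Delta(t,0)=2|\partial_jb(t,0)|^2+2\,w(t,0)\cdot\partial_j^2w(t,0).
\]
The left side and the last term are $O(t^n)$. It follows that
\[
\partial_jb(t,0)=O(t^{n/2}),\qquad\partial_j\Delta(t,0)=2\,b(t,0)\cdot\partial_jb(t,0)=O(t^{3n/2}).
\]
Taylor's formula in $z$ and \eqref{unif} give
\[
|b|\le C(t^n+t^{n/2}|z|+t|z|^2),\qquad|\Delta|\le C(t^{2n}+t^{3n/2}|z|+t^n|z|^2).
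\]
Since $2t^{3n/2}|z|\le t^{2n}+t^n|z|^2$, the claim \eqref{claim} is proved.

We have $\bigl||w|-d\bigr|\le\min\{|\Delta|/d,|\Delta|^{1/2}\}$. Using the first bound if $d\ge t^n$ and the second otherwise, we get
\begin{equation}\label{eig}
\bigl||w|-d\bigr|\le Ct^n .
\end{equation}
Write $w=|w|\widehat w$ and $w_0=d\,\widehat w_0$ with $|\widehat w|=|\widehat w_0|=1$; the unit element is arbitrary if the matrix is zero. Then $d|\widehat w-\widehat w_0|\le2|b|$. By Duhamel's formula, replacing $w$ by $d\,\widehat w$ changes $e^{-iTw}$ by at most $|T|\bigl||w|-d\bigr|$. Since $e^{-iTd\widehat w}=\cos(Td)\1-i\sin(Td)\widehat w$, we obtain
\[
\|R\|\le|T||\alpha-\alpha(0,z)|+|T|\bigl||w|-d\bigr|+2|b|\min\{|T|,d^{-1}\}.
\]
Now use \eqref{unif}--\eqref{eig} and the inequality $d^{1/2}\min\{|T|,d^{-1}\}\le|T|^{1/2}$. This gives \eqref{keyest}.

If $m=\infty$, then $\alpha-\alpha(0,z)$ and $\Delta$ vanish identically. The same argument applies with $t^n$ replaced by zero.
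\end{proof}

\subsection{The error on a fiber}
For $0\ne\kk=t\bt\in\widetilde\Omega$ and $\sigma\in\R$, define $E(\kk,\sigma):\NN\to\HH$ by
\[
E(\kk,\sigma)\cc=e^{-i\sigma M(\kk)}P(\kk)\cc-Ye^{-i\sigma th^0(\bt)}p(\bt)\cc .
\]
Clearly $\|E\|\le C$. By Lemma \ref{gap}, $E$ is norm continuous in $\kk$.

For $t\le t^0$, the positive and negative spectral projections of $M(\kk)\mathcal F(\kk)$ are $WW^*$ and $JWW^*J$. Hence
\[
e^{-i\sigma M(\kk)}P(\kk)=We^{-i\sigma th}W^*+JWe^{i\sigma th}W^*J+e^{-i\sigma M(\kk)}(I-\mathcal F(\kk)).
\]
By \eqref{Ystar} and \eqref{redest}, $W^*\cc=p_+\cc+O(t)|\cc|$. Since $J$ commutes with $Y$, we get
\begin{equation}\label{Eform}
E(\kk,\sigma)=YR(t,\bt;\sigma t)p_++JYR(t,\bt;-\sigma t)p_+J+O(t).
\end{equation}
The remainder is uniform in $\sigma$ and $\bt$ and is controlled by the problem data.

\begin{theorem}\label{fiber}
$1^\circ$. Let $n$ be an integer, $1\le n\le m$, and let $0\le\beta\le1/n$. Then
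\[
\|E(\kk,\sigma)\|\le C\bigl(t+(|\sigma|t^{n+1})^\beta\bigr),\qquad0\ne\kk\in\widetilde\Omega,\quad\sigma\in\R .
\]
For $n=1$, the constant depends only on the problem data. If $m=\infty$, then $\|E(\kk,\sigma)\|\le Ct$.

$2^\circ$. Let $m<\infty$. There exist $\bt_0\in\Sph$, a unit vector $\cc\in\NN$ and constants $c_0,c_1,\sigma_0>0$ with the following property. If $|\sigma|\ge\sigma_0$ and $t=c_1|\sigma|^{-1/(m+1)}$, then $t\le t^0$, and both the electric and the magnetic part of $E(t\bt_0,\sigma)\cc$ have norm at least $c_0$.

$3^\circ$. If $E(\kk,0)=0$ for all $0\ne\kk\in\widetilde\Omega$, then $a$ is constant.
\end{theorem}

\begin{proof}
$1^\circ$. For $t\ge t^0$ the bounds are trivial. For $t\le t^0$ we use \eqref{Eform}. If $n=1$, apply \eqref{duh}. If $n\ge2$, apply Proposition \ref{key}, the bound $\|R\|\le2$, and the inequality $\min\{1,x+x^{1/2}\}\le2x^\beta$, valid for $x\ge0$ and $0\le\beta\le1/2$. The case $m=\infty$ follows from the last assertion of Proposition \ref{key}.

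$2^\circ$. For some $\bt_0$, the operator $h(t,\bt_0)$ has an analytic eigenvalue $\omega(t)=\omega+\nu t^m+O(t^{m+1})$ with $\nu\ne0$. Let $\cc+O(t)$ be its unit eigenvector. Since $p_+J\cc=0$, formula \eqref{Eform} gives, uniformly in $\sigma$,
\[
E(t\bt_0,\sigma)\cc=(e^{-i\sigma t\omega(t)}-e^{-i\sigma t\omega})Y\cc+O(t).
\]
Take $c_1=(\pi/|\nu|)^{1/(m+1)}$. Then $\sigma t(\omega(t)-\omega)=\pm\pi+O(t)$, and the right side equals $-2e^{-i\sigma t\omega}Y\cc+O(t)$. Both parts of $\cc=\overline{Y\cc}$ are nonzero, because $B(\bt_0)\cc=\omega a^0\cc$ with $\omega\ne0$. It remains to take $\sigma_0$ large.

$3^\circ$. Let $\cc\in\Ran p(\bt)$, that is, $\langle\eta^0\cc^{(1)},\bt\rangle=\langle\mu^0\cc^{(2)},\bt\rangle=0$. By assumption, $P(\kk)\cc=\cc+\nabla\Theta_\cc$. Applying $B(\D+\kk)$, we find $B(\bt)\nabla\Theta_\cc=0$. If $\bt$ is not parallel to a nonzero vector of $\widetilde\Gamma$, this implies $\Theta_\cc=0$. For two nonparallel directions of this kind, the spaces $\Ran p(\bt)$ span $\CC^6$. Hence $\Sigma=0$, and the columns of $\eta$ and $\mu$ are divergence-free.

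Now $P(\kk)\cc=\cc$ means that $\dv(e^{i\langle\kk,\x\rangle}a\cc)=0$. Thus $\langle\eta(\x)\e,\bt\rangle=0$ whenever $\langle\eta^0\e,\bt\rangle=0$. Consequently $\eta(\x)=\varkappa(\x)\eta^0$ with a scalar function $\varkappa$, and $\dv\eta=0$ gives $\nabla\varkappa=0$. The same argument applies to $\mu$.
\end{proof}

\section{Homogenization of the nonstationary Maxwell system}

\subsection{Statement of the problem}
Given $F=(\ff,\bphi)\in L_2(\R^3;\CC^6)$, consider the Cauchy problem
\begin{equation}\label{cauchy}
\left\{\begin{aligned}
&\eta^\eps\partial_\tau\uu_\eps=\curl\vv_\eps,&&\dv\eta^\eps\uu_\eps=0,\\
&\mu^\eps\partial_\tau\vv_\eps=-\curl\uu_\eps,&&\dv\mu^\eps\vv_\eps=0,\\
&(\uu_\eps,\vv_\eps)|_{\tau=0}=\mathcal P_\eps F.
\end{aligned}\right.
\end{equation}
The initial field has the same curls as $F$ and satisfies the divergence conditions. For constant $\mu$ and $\dv\mu\bphi=0$, this is the problem studied in \cite[\S4]{DSu2}. The solutions of \eqref{cauchy} and of the homogenized problem are
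\[
U_\eps=(\uu_\eps,\vv_\eps)=e^{-i\tau\mathcal M_\eps}\mathcal P_\eps F,\qquad U_0=(\uu_0,\vv_0)=e^{-i\tau\mathcal M^0}\mathcal P_0F .
\]
Define the error operator by
\[
\Err(\tau)F=U_\eps(\cdot,\tau)-(I+\Sigma^\eps\Pi_\eps)U_0(\cdot,\tau).
\]
By \eqref{Pi}, it is bounded in $L_2$ uniformly in $\eps$ and $\tau$. If $F=\Pi_\eps F$, then \eqref{gelf} gives
\begin{equation}\label{link}
\widetilde{\Err(\tau)F}(\bxi,\cdot)=E(\eps\bxi,\tau/\eps)\widehat F(\bxi).
\end{equation}

\subsection{Approximation of the fields}

\begin{theorem}\label{upper}
Let $n$ be an integer, $1\le n\le m$. For $0\le s\le1+1/n$, $\tau\in\R$ and $0<\eps\le1$ we have
\begin{equation}\label{up}
\|\Err(\tau)\|_{H^s\to L_2}\le C\bigl((1+|\tau|)\eps^n\bigr)^{s/(n+1)} .
\end{equation}
For $n=1$, the constant depends only on the problem data. If $m=\infty$, then $\|\Err(\tau)\|_{H^s\to L_2}\le C\eps^s$ for $0\le s\le1$, uniformly in $\tau$.
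\end{theorem}

\begin{proof}
Put $s'=\min\{s,1\}$. By \eqref{Pi}, $\|\Err(\tau)(I-\Pi_\eps)F\|_{L_2}\le C\eps^{s'}\|F\|_{H^s}$. For $\bxi\in\widetilde\Omega/\eps$, Theorem \ref{fiber}($1^\circ$) with $\beta=s/(n+1)$ gives
\[
\|E(\eps\bxi,\tau/\eps)\|\le C\bigl(\eps^{s'}|\bxi|^{s'}+(|\tau|\eps^n)^{s/(n+1)}|\bxi|^s\bigr).
\]
Now apply \eqref{link} to $\Pi_\eps F$, and note that $s'\ge ns/(n+1)$. For $m=\infty$, the last term of the display can be omitted.
\end{proof}

For $s\ge1$ the smoothing operator is not needed.

\begin{corollary}\label{fields}
Let $n$ be an integer, $1\le n\le m$, and let $F\in H^{1+1/n}$. For $\tau\in\R$ and $0<\eps\le1$ we have
\[
\|U_\eps-Y^\eps U_0\|_{L_2}+\|a^\eps U_\eps-(aY)^\eps U_0\|_{L_2}\le C(1+|\tau|)^{1/n}\eps\|F\|_{H^{1+1/n}} .
\]
This applies with $n=1$ to every medium, and with $n=2$ if $g=0$ on $\mathcal O$. If $m=\infty$, the left side is at most $C\eps\|F\|_{H^1}$ for all $\tau$.
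\end{corollary}

\begin{proof}
We use a well-known multiplier estimate; cf.\ \cite{ZhP}. Let $\Phi$ be the periodic solution, with zero mean, of $\dv\eta(\e_j+\nabla\Phi)=0$. By the local boundedness theorem for scalar elliptic equations \cite[Theorem 8.17]{GT}, $\|\Phi\|_{L_\infty}$ is bounded in terms of the problem data. Testing the rescaled equation with $\eps\Phi^\eps|u|^2$, $u\in C_0^\infty$, we get
\[
\int\bigl\langle\eta^\eps(\e_j+(\nabla\Phi)^\eps),\,(\nabla\Phi)^\eps|u|^2+\eps\Phi^\eps\nabla|u|^2\bigr\rangle\,d\x=0 .
\]
By the Cauchy inequality, $\|(\nabla\Phi)^\eps u\|_{L_2}\le C(\|u\|_{L_2}+\eps\|\D u\|_{L_2})$. This extends to $u\in H^1$, and the same holds with $\mu$ in place of $\eta$. Together with \eqref{Pi}, it gives
\[
\|\Sigma^\eps(I-\Pi_\eps)U_0\|_{L_2}\le C\eps\|U_0\|_{H^1}\le C\eps\|F\|_{H^1}.
\]
It remains to apply Theorem \ref{upper} and Proposition \ref{gyr}, and to use the boundedness of $a$.
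\end{proof}

\subsection{The sharpness of the results}

\begin{theorem}\label{main}
Suppose that $\eta$ and $\mu$ are not both constant, and let $m$ be the order of dispersion.

$1^\circ$. Let $m<\infty$. There are $\sigma_0>0$ and, for each $s\ge0$, a constant $c>0$ such that
\begin{equation}\label{low}
\|\Err(\tau)\|_{H^s\to L_2}\ge c\min\bigl\{1,(|\tau|\eps^m)^{s/(m+1)}\bigr\},\qquad|\tau|\ge\sigma_0\eps .
\end{equation}
The same bound holds separately for the electric and for the magnetic part of $\Err(\tau)$. In particular, \eqref{0.4} holds for $|\tau|\ge1$ and $0<\eps\le\min\{1,\sigma_0^{-1}\}$.

$2^\circ$. Let $m=\infty$. Then $\sup_{\tau\in\R}\|\Err(\tau)\|_{H^s\to L_2}\asymp\eps^s$ for $0\le s\le1$ and $0<\eps\le1$.

$3^\circ$. Let $s,\alpha\ge0$. The estimate
\[
\|\Err(\tau)\|_{H^s\to L_2}\le C(1+|\tau|)^\alpha\eps,\qquad\tau\in\R,\quad0<\eps\le1,
\]
holds with some constant $C$ if and only if $s\ge1+1/m$ and $\alpha\ge1/m$.
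\end{theorem}

\begin{proof}
Fix $0\ne\kk\in\widetilde\Omega$ and a unit vector $\cc\in\NN$. In \eqref{link}, take $\widehat F$ equal to $\cc$ on a small ball around $\kk/\eps$ and zero elsewhere, and let the ball shrink. Since $E$ is continuous in $\kk$, we obtain
\begin{equation}\label{test}
\|\Err(\tau)\|_{H^s\to L_2}\ge c\,(1+|\kk|^2/\eps^2)^{-s/2}\,\|E(\kk,\tau/\eps)\cc\|_\HH .
\end{equation}
The same argument applies to the electric and magnetic parts separately.

$1^\circ$. Take $\kk=t\bt_0$ and $\cc$ from Theorem \ref{fiber}($2^\circ$), with $\sigma=\tau/\eps$. Then $|\kk|/\eps=c_1(|\tau|\eps^m)^{-1/(m+1)}$, and \eqref{test} yields \eqref{low}. The upper bound in \eqref{0.4} follows from \eqref{up} with $n=m$ and from the uniform boundedness of $\Err(\tau)$ in $L_2$.

$2^\circ$. By Theorem \ref{fiber}($3^\circ$), $E(\kk,0)\cc\ne0$ for some $\kk$ and $\cc$. Apply \eqref{test} with $\tau=0$, and Theorem \ref{upper}.

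$3^\circ$. Sufficiency follows from Theorem \ref{upper}. Let $m<\infty$. Taking $\tau=1$ in \eqref{low} and letting $\eps\to0$, we get $ms/(m+1)\ge1$. Taking $\tau=\eps^{-m}$, we get $m\alpha\ge1$. For $m=\infty$, the lower bound at $\tau=0$ from the proof of $2^\circ$ gives $s\ge1$.
\end{proof}

Thus, for finite $m$ and $s>0$, the $(H^s\to L_2)$-error tends to zero as $\eps\to0$ exactly on the time scales $|\tau|=o(\eps^{-m})$.

\subsection{The case of constant permeability}
If $\mu$ is constant, the magnetic part of $\Err(\tau)F$ is simply $\vv_\eps-\vv_0$. The estimates \eqref{up} with $n=1$ then contain \eqref{0.2}. Corollary \ref{fields} adds the electric field and displacement, for arbitrary $\bphi$ and with the same right side.

In \cite{DSu2}, the results are stated in terms of two operators $N(\bt)$ and $N_0(\bt)$. The identity $N_0\equiv0$ means that the expansions of $\lambda_j(t\bt)^2$ have no cubic terms. By \eqref{series}, it is equivalent to $m\ge2$. Theorems \ref{upper} and \ref{main} therefore give the following.

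\begin{corollary}\label{const}
Let $\mu$ be constant. The estimate
\[
\|\vv_\eps(\cdot,\tau)-\vv_0(\cdot,\tau)\|_{L_2}\le C(1+|\tau|)^{1/2}\eps\,\|F\|_{H^{3/2}},\qquad\tau\in\R,\quad0<\eps\le1,
\]
holds for all $F\in H^{3/2}$ if and only if $N_0\equiv0$.
\end{corollary}

\begin{remark}
In \emph{\cite[Theorem 4.3]{DSu2}} this estimate was proved when $N\equiv0$, and also when $N_0\equiv0$ and the branches $\omega_1,\omega_2$ are either disjoint or identical. By Lemma \emph{\ref{fresnel}}, they are never disjoint. When they are identical, $N=N_0$ by \emph{\cite[Remark 2.6]{DSu2}}. So Corollary \emph{\ref{const}} is new whenever $N_0\equiv0$ and $N\not\equiv0$.
\end{remark}

\section{Examples}

\subsection{Layered media}
Let $\Gamma=(2\pi\Z)^3$.

1) Let $\mu=\1$, $\kappa>0$, and
\[
\eta=\diag\bigl((1+\tfrac12\cos x_1)^{-1},\ 1+\tfrac12\sin x_1,\ \kappa\bigr).
\]
Then $\eta^0=\diag(1,1,\kappa)$, $\Theta_\cc=(\frac12c_1\sin x_1,0)$ and $S_\cc=(\frac12c_2\sin x_1\,\e_2,0)$, where $c_j$ are the coordinates of $\cc^{(1)}$.

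For $\kappa=1$, every direction is optic, and \eqref{g} gives $|g(\bt)|=|\theta_2\theta_3|/16$. So $m=1$.

For $\kappa\ne1$, we have $\mathcal O=\{\pm\e_3\}$ and $g=0$ on $\mathcal O$. Waves of the form $\uu=u(x_1)\e_2$ satisfy $-u''=\lambda^2(1+\frac12\sin x_1)u$. The lowest Bloch branch of this equation is $\lambda=t-t^3/16+O(t^4)$. So $m=2$. Here $N(\bt)$ is proportional to $\theta_2\theta_3$ and does not vanish identically, so this medium is covered by neither the improvement nor the sharpness theorem of \cite{DSu2}.

2) Let $\eta=\mu=\diag(\rho^{-1},\rho,\rho)$, where $\rho=\rho(x_1)$ is smooth, positive, periodic and nonconstant, with $\overline\rho=1$. Pass to the variable $y_1=\int_0^{x_1}\rho$, and divide the first components of $\uu$ and $\vv$ by $\rho$. This reduces the system to that of the vacuum; cf.\ \cite{WP}. The quasimomentum is preserved, since $y_1-x_1$ is periodic. Hence $\lambda_1=\lambda_2=|\kk|$ and $m=\infty$.

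\subsection{A medium with $3\le m<\infty$}
For the scalar operator $-\dv\eta\nabla$, the leading dispersive coefficient has a definite sign \cite{COV}. For the Maxwell system it is a difference of two nonnegative terms, and these can be made to cancel. The geometry used below is suggested by nonconnected wire media; see \cite{SB}.

\begin{theorem}\label{wire}
There is a smooth periodic permittivity $\eta$ such that $3\le m<\infty$ for $\mu=\1$.
\end{theorem}

\begin{proof}
\emph{Step 1. The cubic term.} Let $\mu=\1$ and $\eta=\1+\zeta$, where $\overline\zeta=0$ and the columns of $\zeta$ are divergence-free. Then $Y=\1$, $a^0=\1$, $\omega_1=\omega_2=1$ and $g=0$. For periodic $f$ with zero mean, put $\|f\|_\eta^2=[f,(-\dv\eta\nabla)^{-1}f]$. We write $\|\cdot\|_\1$ for this norm with $\eta$ replaced by $\1$, applied componentwise to vectors.

Consider an analytic eigenvalue $t+\nu t^3+\dots$ with eigenvector $\cc+t\varphi_1+\dots$, where $\cc=(\e,\bt\times\e)$, $\e\in\CC^3$, $\e\perp\bt$, $|\e|=1$. With $Q=B(\bt)-a$ we have
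\[
B(\D)\varphi_1=-Q\cc=(\zeta\e,0),\qquad B(\D)\varphi_2=-Q\varphi_1,\qquad B(\D)\varphi_3+Q\varphi_2=\nu a\cc .
\]
Pairing the last equation with $\cc$ gives $2\nu=[\varphi_2,Q\cc]=[Q\varphi_1,\varphi_1]$. By the first equation,
\[
\varphi_1=\cc'+(\nabla\psi,\ i\mathbf A+\nabla\psi'),\qquad\curl\mathbf A=-\zeta\e,\quad\dv\mathbf A=0,\quad\overline{\mathbf A}=0,
\]
with a constant $\cc'$ and periodic $\psi,\psi'$. Note that $\overline{|\mathbf A|^2}=\|\zeta\e\|_\1^2$ and $\dv(\bt\times\mathbf A)=f:=\langle\zeta\e,\bt\rangle$. By the second equation, $Q\varphi_1$ is divergence-free and has zero mean. This gives $\nabla\psi'=0$ and $-\dv\eta\nabla\psi=if$, and also
\begin{equation}\label{nu}
2\nu=[Q\varphi_1,(0,i\mathbf A)]=[\bt\times\nabla\psi-i\mathbf A,i\mathbf A]=\|\langle\zeta\e,\bt\rangle\|_\eta^2-\|\zeta\e\|_\1^2 .
\end{equation}

\emph{Step 2. Symmetry.} Let $\mathsf G$ be the group of twelve rotations generated by $\diag(1,-1,-1)$ and the cyclic permutation of the coordinates. Assume that $\Gamma$ is a multiple of $\Z^3$ and that $\eta(\mathsf R\x)=\mathsf R\eta(\x)\mathsf R^t$ for $\mathsf R\in\mathsf G$. Then there are $q_0,q_1,q_2\ge0$ such that
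\[
\|\zeta\e\|_\1^2=q_0|\e|^2,\qquad\|\tr\zeta Z\|_\eta^2=q_1\sum_jZ_{jj}^2+q_2\sum_{j\ne l}Z_{jl}^2
\]
for all real symmetric traceless matrices $Z$. Indeed, both quadratic forms are $\mathsf G$-invariant. The sign changes exclude the mixed terms involving an off-diagonal entry of $Z$. The cyclic permutation permutes these entries and rotates the plane of diagonal traceless matrices by $2\pi/3$. The first form is treated in the same way.

For real $\e\perp\bt$, the matrix $Z=\frac12(\e\bt^t+\bt\e^t)$ is traceless and $\sum Z_{jl}^2=|\e|^2/2$. Both terms in \eqref{nu} split into contributions of the real and imaginary parts of $\e$. Therefore
\begin{equation}\label{cancel}
q_1=q_2=2q_0\quad\Longrightarrow\quad m\ge3 .
\end{equation}

\emph{Step 3. Wires.} Take a line parallel to $\e_1$ and a line parallel to $(1,1,1)$. Consider all their images under the maps $\x\mapsto\mathsf R\x+\mathbf q$, $\mathsf R\in\mathsf G$, $\mathbf q\in\Z^3$. For a generic choice, nonparallel lines of this family do not meet.

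To see this, recall that nonparallel lines $\x+\R\n$ and $\x'+\R\n'$ meet only if $\langle\x'-\x,\n\times\n'\rangle=0$. For lines in different orbits, this is a nontrivial affine condition on the base points. For $\x'=\mathsf R\x+\mathbf q$ and $\n'=\mathsf R\n$, it is nontrivial unless $\mathsf R$ fixes $\n\times\mathsf R\n$, which forces $\n$ to be perpendicular to the axis of $\mathsf R$. That happens only when $\n$ is a coordinate vector and $\mathsf R$ is a half-turn, and then $\mathsf R\n=-\n$. So only countably many hyperplanes must be avoided.

Let $\n$ run over unit vectors, taken up to sign, along the three coordinate axes and the four diagonals of the cube. Summing a narrow bump function of the distance to the lines of direction $\n$, we obtain smooth $\Z^3$-periodic functions $\chi_\n\ge0$ with disjoint supports and
\[
\overline{\chi_\n}=1,\qquad\langle\n,\nabla\chi_\n\rangle=0,\qquad\chi_{\mathsf R\n}(\mathsf R\x)=\chi_\n(\x).
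\]
For $0\le\kappa\le1$ and $0<\gamma\le1/2$, put
\begin{equation}\label{family}
\eta=\gamma\1+(1-\gamma)\sum_\n\kappa_\n\chi_\n\,\n\n^t,
\end{equation}
where $\kappa_\n=\kappa$ for the coordinate axes and $\kappa_\n=\frac34(1-\kappa)$ for the diagonals. This matrix satisfies the assumptions of Steps 1 and 2.

For real $f$ we have $\|f\|^2_\eta\ge[f,\chi_\n]^2/[\eta\nabla\chi_\n,\nabla\chi_\n]$, and here the denominator equals $\gamma\overline{|\nabla\chi_\n|^2}$. Take $f=\tr\zeta Z$ with $Z=\n\n^t-\frac13\1$; then $[f,\chi_\n]=\frac23(1-\gamma)\kappa_\n\overline{\chi_\n^2}$. This $Z$ is diagonal for a coordinate axis and has zero diagonal for a diagonal of the cube. Hence
\[
q_1\ge c\,\kappa^2/\gamma,\qquad q_2\ge c\,(1-\kappa)^2/\gamma ,
\]
with $c>0$ independent of $\kappa$ and $\gamma$. The number $q_0$ is positive and uniformly bounded.

At $\kappa=0$, the diagonal entries of $\eta$ coincide, so $q_1=0<q_2$. At $\kappa=1$, the matrix $\eta$ is diagonal, so $q_2=0<q_1$. If $\gamma=\gamma_0$ is small, then $2q_1+3q_2>10q_0$ for all $\kappa$. Finally, $\|\cdot\|_\eta^2\le\gamma^{-1}\|\cdot\|_\1^2$. Summing over an orthonormal basis of traceless symmetric matrices, we get $2q_1+3q_2\le3q_0/\gamma$, which is less than $10q_0$ at $\gamma=1/2$.

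Thus the continuous functions $q_1-q_2$ and $2q_1+3q_2-10q_0$ have strictly opposite signs on the respective opposite sides of the rectangle $\mathcal R=[0,1]\times[\gamma_0,1/2]$. By the Poincar\'e--Miranda theorem, they have a common zero. There \eqref{cancel} applies.

\emph{Step 4. Finiteness of $m$.} Fix a large integer $l$, and put
\[
t_*=\pi/l,\qquad\zeta_l=\sum_{j=1}^3\cos(2t_*x_j)(\1-\e_j\e_j^t).
\]
Adding $\beta\zeta_l$ to \eqref{family}, with small $\beta>0$, preserves the assumptions of Steps 1 and 2 for the lattice $l\Z^3$. It also preserves the strict inequalities on $\partial\mathcal R$. So there is a matrix $\eta_\beta$ of the form \eqref{family}, with parameters in $\mathcal R$, such that $\eta_\beta+\beta\zeta_l$ has $m\ge3$. Suppose that $m=\infty$ for all these media. Pass to a sequence $\beta\to0$ along which $\eta_\beta\to\eta_*$ uniformly. We now use fibers for the lattice $l\Z^3$.

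First consider $\eta_\beta+\beta\zeta_l$. Near any $t>0$, the eigenvalues of $M(t\e_1)$ close to $t$ are given by finitely many analytic branches, by Lemma \ref{gap} and \cite[Chapter VII]{K}. The number of branches identically equal to $t$ is locally constant. It is two for small $t$, hence for all $t>0$. The operators $M(t\e_1)$ and $M((2t_*-t)\e_1)$ have the same eigenvalues with multiplicities. This follows from periodicity in $\kk$ and from the fact that complex conjugation followed by $J$ intertwines $M(\kk)$ and $M(-\kk)$. So two further branches equal $2t_*-t$. Consequently,
\begin{equation}\label{four}
\dim\Ker(M(t_*\e_1)-t_*)\ge4 .
\end{equation}

Next consider an unperturbed medium \eqref{family}. Its operator $M(t_*\e_1)$ is the orthogonal sum of the $\Z^3$-fibers with $\kk\in t_*\e_1+2t_*\Z^3$, taken modulo $2\pi\Z^3$. Except for $\pm t_*\e_1$, these points satisfy $|\kk|\ge\sqrt5\,t_*$. Lemma \ref{gap} and Proposition \ref{red} hold uniformly on $\mathcal R$. So, for large $l$, the spectrum in $(0,2t_*)$ consists of four eigenvalues $t_*(1+O(1/l))$. With the Bloch phases included, their spectral subspace is the orthogonal sum of the two planes formed by
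\[
\varphi^\pm_\e=e^{\pm it_*x_1}W(t_*,\pm\e_1)(\e,\pm\e_1\times\e),\qquad\e\perp\e_1 .
\]
Here $W$ refers to the lattice $\Z^3$. By \eqref{redest}, the electric part of $\varphi^\pm_\e$ is $e^{\pm it_*x_1}(\e+O(|\e|/l))$ in the mean square. Hence, if $l$ is large enough, then throughout $\mathcal R$
\begin{equation}\label{bragg}
\bigl[\zeta_l(\varphi_\e^-)^{(1)},(\varphi^+_\e)^{(1)}\bigr]=\bigl(\tfrac12+O(1/l)\bigr)|\e|^2\ne0,\qquad\e\ne0 .
\end{equation}

Let $\varphi_\beta$ be a normalized eigenfunction for $\eta_\beta$ in the plane with the sign $+$, and let $\lambda_\beta$ be its eigenvalue. Along a subsequence, $\varphi_\beta\to\varphi^+_\e$, where $\e\ne0$ and $\varphi^\pm_\e$ now refer to $\eta_*$. The Riesz projection
\[
\frac1{2\pi i}\oint_{|\lambda-t_*|=t_*/2}(\lambda a-B(\D))^{-1}a\,d\lambda
\]
on these quasiperiodic functions depends continuously on $a\in L_\infty$. So for $\eta_\beta+\beta\zeta_l$ it converges to the projection for $\eta_*$ and has rank four. By \eqref{four}, its range is the eigenspace for $t_*$.

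Put $a_\beta=\diag(\eta_\beta,\1)$. Since $\varphi^-_\e\perp\varphi^+_\e$, this eigenspace contains functions $\psi_\beta\to\varphi_\e^-$ with $[a_\beta\psi_\beta,\varphi_\beta]=0$. Namely, take the projection of $\varphi^-_\e$ and subtract an $o(1)$ multiple of the projection of $\varphi^+_\e$. Then
\[
t_*\beta\,[\zeta_l\psi_\beta^{(1)},\varphi_\beta^{(1)}]=[B(\D)\psi_\beta,\varphi_\beta]=\lambda_\beta[a_\beta\psi_\beta,\varphi_\beta]=0 .
\]
Dividing by $\beta$ and passing to the limit, we contradict \eqref{bragg}. So $m<\infty$ for some $\beta$.
\end{proof}

For the medium of Theorem \ref{wire}, Corollary \ref{fields} gives $\|\vv_\eps-\vv_0\|_{L_2}\le C(1+|\tau|)^{1/3}\eps\|F\|_{H^{4/3}}$. By Theorem \ref{main}, no bound of order $\eps$ is uniform in time for this medium.

\begin{thebibliography}{DSu3}

\bibitem[BSu1]{BSu1} M.~Sh.~Birman, T.~A.~Suslina, \emph{Second order periodic differential operators. Threshold properties and homogenization}, St.~Petersburg Math. J. \textbf{15} (2004), 639--714.

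\bibitem[BSu2]{BSu2} M.~Sh.~Birman, T.~A.~Suslina, \emph{Operator error estimates in the homogenization problem for nonstationary periodic equations}, St.~Petersburg Math. J. \textbf{20} (2009), 873--928.

\bibitem[CKT]{CKT} J.~Casado-D\'iaz, N.~Khedhiri, M.~L.~Tayeb, \emph{A strong approximation in $L^2$ for the solutions of the Maxwell system with highly oscillating periodic coefficients}, arXiv:2405.16186.

\bibitem[COV]{COV} C.~Conca, R.~Orive, M.~Vanninathan, \emph{On Burnett coefficients in periodic media}, J. Math. Phys. \textbf{47} (2006), 032902.

\bibitem[DGJ]{DGJ} T.~Dang, Y.~Gorb, S.~Jim\'enez Bola\~nos, \emph{A point-free theory of quantitative homogenization}, arXiv:2608.05077.

\bibitem[DSu1]{DSu1} M.~A.~Dorodnyi, T.~A.~Suslina, \emph{Homogenization of hyperbolic equations with periodic coefficients in $\R^d$: sharpness of the results}, arXiv:2007.13177.

\bibitem[DSu2]{DSu2} M.~A.~Dorodnyi, T.~A.~Suslina, \emph{Homogenization of nonstationary periodic Maxwell system in the case of constant permeability}, arXiv:2008.03047.

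\bibitem[DSu3]{DSu3} M.~A.~Dorodnyi, T.~A.~Suslina, \emph{Operator-theoretic approach to homogenization of hyperbolic equations: operator estimates with correctors taken into account}, Algebra i Analiz \textbf{37} (2025), no.~5, 1--178.

\bibitem[GT]{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[K]{K} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem[LL]{LL} L.~D.~Landau, E.~M.~Lifshitz, \emph{Electrodynamics of continuous media}, 2nd ed., Pergamon, 1984.

\bibitem[M]{M} Yu.~M.~Meshkova, \emph{On operator error estimates for homogenization of hyperbolic systems with periodic coefficients}, J. Spectr. Theory \textbf{11} (2021), 587--660.

\bibitem[SB]{SB} C.~R.~Simovski, P.~A.~Belov, \emph{Low-frequency spatial dispersion in wire media}, Phys. Rev. E \textbf{70} (2004), 046616.

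\bibitem[Su]{Su} T.~A.~Suslina, \emph{Homogenization of a stationary periodic Maxwell system}, St.~Petersburg Math. J. \textbf{16} (2005), 863--922.

\bibitem[WP]{WP} A.~J.~Ward, J.~B.~Pendry, \emph{Refraction and geometry in Maxwell's equations}, J. Modern Optics \textbf{43} (1996), 773--793.

\bibitem[ZhP]{ZhP} V.~V.~Zhikov, S.~E.~Pastukhova, \emph{Operator estimates in homogenization theory}, Russian Math. Surveys \textbf{71} (2016), 417--511.

\end{thebibliography}

\end{document}
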